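\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rmk}[prop]{Remark}
\newtheorem{ex}[prop]{Example}

\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\RHom}{RHom}
\newcommand{\git}{/\!/}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\Tss}{{T\text{-}ss}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\QQ}{\mathbb Q}\newcommand{\ZZ}{\mathbb Z}\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}\newcommand{\GG}{\mathbb G}\newcommand{\Aff}{\mathbb A}
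\newcommand{\cE}{\mathcal E}\newcommand{\cF}{\mathcal F}\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}\newcommand{\cR}{\mathcal R}\newcommand{\cU}{\mathcal U}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fg}{\mathfrak g}\newcommand{\ft}{\mathfrak t}\newcommand{\fk}{\mathfrak k}
\newcommand{\fn}{\mathfrak n}\newcommand{\fp}{\mathfrak p}\newcommand{\fa}{\mathfrak a}

\title{Abelianisation for moduli of sheaves and moduli of quiver representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a connected reductive group $G$ act on a projective or affine scheme with arbitrary singularities. We show that, in cohomology with any coefficient complex, the Hesselink stratification for $G$ is the Weyl anti-invariant part of the one for a maximal torus $T$. If all $G$-semistable points are stable, the rational cohomology of the quotient by $G$ is the anti-invariant part of that of the quotient by $T$. We deduce this from a theorem about arbitrary locally compact spaces with a compact group action. These results remove smoothness from the abelianisation theorems of Ellingsrud--Str{\o}mme, Brion and Martin, and so apply to moduli of sheaves on any projective scheme and to quivers with relations or potential. We also construct a flat degeneration of the quotient by $T$, which yields an integral abelianisation theorem in the smooth case.
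\end{abstract}

\maketitle

\section{Introduction}

The geometric invariant theory (GIT) quotient $R\git G$ of a scheme by a reductive group \cite{mumford} is usually studied through the parameter scheme $R$. We have two such quotients in mind:
\begin{enumerate}
\item King's moduli spaces of representations of a quiver with relations \cite{king}, where $R$ is affine;
\item Simpson's moduli spaces of sheaves on a projective scheme \cite{simpson}, where $R$ is projective.
\end{enumerate}
In both cases $R$ is typically singular and reducible, and the classical tools for computing the cohomology of a quotient do not apply. This article extends one of them, the reduction to a maximal torus, to all such $R$.

\subsection{Hesselink stratifications and cohomology}

The unstable points of $R$ are sorted by their optimal destabilising one-parameter subgroups into the strata of Hesselink \cite{hesselink}. Hoskins \cite{hoskins_affine,hoskins} identified these strata with Harder--Narasimhan (HN) strata: exactly for quivers, and asymptotically for sheaves. For smooth $R$, Kirwan \cite{kirwan} proved that the stratification is equivariantly perfect. In particular, $H^*_G(R)\to H^*_G(R^{ss})$ is surjective. For singular $R$ this fails badly (see Example \ref{ex fano}).

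A maximal torus $T\subset G$ has its own Hesselink stratification. This one is combinatorial, as the stratum of a point depends only on which of its coordinates vanish. As Hoskins points out (\cite{hoskins}, Remark 2.9), the two stratifications are hard to compare: the one for $G$ does not refine the one for $T$, and their index sets differ.

\subsection{Earlier work on abelianisation}

Ellingsrud and Str{\o}mme \cite{es} computed the rational Chow ring of a quotient of a vector space by $G$ from that of the quotient by $T$ and the action of the Weyl group $W$. Brion \cite{brion} treated the equivariant cohomology of the semistable locus of a smooth projective variety. Martin \cite{martin} treated symplectic quotients of compact manifolds, and Harada and Landweber \cite{hl} treated their $K$-theory. Further symplectic comparisons appear in \cite{cw,kmv}. For singular varieties, Maddock \cite{maddock} compared intersection numbers of algebraic cycles. For quivers without relations, a related identity of Poincar\'e polynomials and motivic classes is the formula of Manschot, Pioline and Sen \cite{mps,rsw}.

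For algebraic cycles, and for cohomology when $R$ is smooth, one can use the fact that every class on the semistable locus extends to $R$. This is not available for the cohomology of a singular $R$.

\subsection{Comparison results}

Let $\nu$ be the number of positive roots of $G$, and let $(-)^{\sgn}$ denote the part of a representation of $W$ on which $W$ acts by the sign character. For a rational one-parameter subgroup $\beta$ of $T$, let $S_\beta$ be the corresponding stratum for $G$, which may be empty. Let $S^{\ab}_\beta$ be the union of the strata for $T$ indexed by the orbit $W\beta$.

\begin{mainthm}[Theorem \ref{thm strata}]\label{A}
For every $G$-equivariant complex of sheaves $\cF$ on $R$ and every $\beta$, there are isomorphisms
\[ H^k_G(S_\beta,i^!\cF)\cong H^{k+2\nu}_T(S^{\ab}_\beta,i^!\cF)^{\sgn}, \]
compatible with the long exact sequences of the two stratifications. In particular,
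\[ H^k_G(R^{ss},\cF)\cong H^{k+2\nu}_T(R^{\Tss},\cF)^{\sgn}. \]
\end{mainthm}

There is no hypothesis on singularities or stabilisers. Suitable choices of $\cF$ give cohomology, Borel--Moore homology, intersection cohomology and vanishing cycle cohomology. The second result concerns the quotients themselves.

\begin{mainthm}[Theorem \ref{thm coarse}]\label{B}
If every $G$-semistable point is $G$-stable, there are isomorphisms of mixed Hodge structures
\[ H^k_c(R\git G,\QQ)(-\nu)\cong H^{k+2\nu}_c(R\git T,\QQ)^{\sgn}. \]
\end{mainthm}

Here $T$ may have strictly semistable points, so $R\git T$ need not be an orbifold even if $R$ is smooth. The reason behind Theorem \ref{B} is purely topological. The same isomorphism of vector spaces holds for any locally compact space with an action of a compact connected group and an equivariant map to its Lie algebra, provided the stabilisers on the zero set are finite (Theorem \ref{thm top}).

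Finally, let $\Fl=R^{ss}/B$ be the flag bundle over $R\git G$. Martin realises $\Fl$ inside $R\git T$ as the zero set of a section which is not holomorphic. We show that this picture becomes algebraic after a degeneration.

\begin{mainthm}[Theorems \ref{thm deg} and \ref{thm integral}]\label{C}
Suppose that $R$ is projective and $T$ acts freely on $R^{\Tss}$. Then $Y=R\git T$ degenerates flatly to a projective scheme containing the relative cotangent bundle of $\Fl\to R\git G$ as an open subscheme. If $Y$ is smooth and $\Delta$ is the product of the Chern classes of the positive roots, then
\[ H^*(\Fl,\ZZ)\cong H^*(Y,\ZZ)/\Ann(\Delta)\quad\text{and}\quad CH^*(\Fl)\cong CH^*(Y)/\Ann(\Delta). \]
\end{mainthm}

\subsection{The two moduli problems}

For $T$, semistability is tested only on the finitely many subobjects generated by subsets of a basis. Theorems \ref{A} and \ref{B} say that these finitely many tests already determine the cohomology of the HN strata and of the moduli spaces. This is spelled out for quivers in \S\ref{sec quiver} and for sheaves in \S\ref{sec sheaves}.

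The results have definite limits. For singular $R$ they are additive statements with rational coefficients, and they do not give a presentation of the cohomology ring. They do not make either stratification perfect, and the cohomology on the abelian side may still be hard to compute. We do not obtain a comparison of derived categories of coherent sheaves.

\subsection*{Notation and conventions}

Schemes are of finite type over $\CC$ and carry the classical topology. Cohomology means sheaf cohomology, with coefficients in $\QQ$ unless stated otherwise. An equivariant complex is an object of the bounded equivariant derived category of sheaves of $\QQ$-vector spaces \cite{bl}. For a locally closed subset $i:S\hookrightarrow R$, we write $\QQ_S=i_!\QQ$.

The group $G$ is connected and reductive, $T\subset B\subset G$ are a maximal torus and a Borel subgroup, and $\nu=\dim G/B$. We abbreviate one-parameter subgroup to 1-PS. A rational 1-PS $\beta$ determines a parabolic subgroup $P_\beta=U_\beta\rtimes L_\beta$, where $L_\beta$ is the centraliser of $\beta$. Stable points are required to have finite stabilisers.

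\section{Hesselink stratifications for a group and its maximal torus}\label{sec strata}

We consider an action of $G$ on $R$ in one of two situations.
\begin{itemize}
\item[(P)] $R$ is projective with an ample linearisation, and $\mu(x,\lambda)$ is Mumford's weight.
\item[(A)] $R$ is affine and the action is linearised by a character $\rho$. We put $\mu(x,\lambda)=(\rho,\lambda)$ if $\lim_{t\to0}\lambda(t)x$ exists, and $\mu(x,\lambda)=+\infty$ otherwise.
\end{itemize}
In either case, $x$ is semistable if and only if $\mu(x,\lambda)\geq0$ for every 1-PS $\lambda$ \cite{mumford,king}. We extend $\mu$ to rational 1-PSs by homogeneity.

\subsection{The two stratifications}

Fix a $W$-invariant rational inner product on $X_*(T)_\QQ$. It defines a conjugation invariant norm on the rational 1-PSs of $G$. We call $\beta$ \emph{optimal} for $x$ if it minimises $2\mu(x,\lambda)+\|\lambda\|^2$ among all rational 1-PSs $\lambda$. The minimum is then $-\|\beta\|^2$, and $\beta=0$ exactly when $x$ is semistable. For unstable $x$, this is Kempf's adapted 1-PS, scaled so that $\mu(x,\beta)=-\|\beta\|^2$.

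For $\beta\in X_*(T)_\QQ$, let $S_\beta$ be the set of points for which a conjugate of $\beta$ is optimal. For $\beta\neq0$, put
\[ Y_\beta=\{x\in R:\mu(x,\beta)=-\|\beta\|^2\},\qquad Z_\beta=\{x\in Y_\beta:x\text{ is fixed by }\beta\}. \]
Then $Y_\beta$ is $P_\beta$-invariant, $Z_\beta$ is closed in $R$, and the limit map $p_\beta:Y_\beta\to Z_\beta$ is equivariant for $P_\beta\to L_\beta$. We twist the linearisation on $Z_\beta$ by the rational character of $L_\beta$ dual to $\beta$, so that the weight function becomes $\mu(z,\lambda)+\langle\beta,\lambda\rangle$. This vanishes at $\lambda=\beta$. Hence a multiple of the twisted linearisation descends to the quotient $\overline L_\beta$ of $L_\beta$ by the one-dimensional torus generated by $\beta$. The action of $\overline L_\beta$ on $Z_\beta$ is again of type (P) or (A).

\begin{thm}[\cite{kempf,hesselink,kirwan,ness} in case (P); \cite{hoskins_affine,hoskins} in case (A)]\label{thm hess}
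\
\begin{enumerate}
\item Finitely many of the sets $S_\beta$, for $\beta\in X_*(T)_\QQ/W$, are non-empty, and they partition $R$. The closure of $S_\beta$ lies in $S_\beta\cup\bigcup_{\|\gamma\|>\|\beta\|}S_\gamma$.
\item A non-zero $\beta$ is optimal for $x$ if and only if $x\in Y_\beta$ and $p_\beta(x)$ is $L_\beta$-semistable for the twisted linearisation.
\item If $x\in S_\beta$, there is exactly one coset $gP_\beta$ such that $\beta$ is optimal for $g^{-1}x$.
\end{enumerate}
\end{thm}

The theorem also applies to $T$, with the same $Y_\beta$, $Z_\beta$ and twist. In particular, every point has a unique $T$-optimal rational 1-PS.

\begin{defn}
Let $S^{\ab}_\beta$ be the set of points whose $T$-optimal 1-PS lies in $W\beta$. For $r\geq0$, define open sets
\[ R_{\leq r}=\bigcup_{\|\beta\|\leq r}S_\beta\qquad\text{and}\qquad R^{\ab}_{\leq r}=\bigcup_{\|\beta\|\leq r}S^{\ab}_\beta. \]
\end{defn}

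The sets $S^{\ab}_\beta$ are invariant under $N_G(T)$. Since a minimum over the 1-PSs of $G$ is at most the minimum over those of $T$, we have $R_{\leq r}\subset R^{\ab}_{\leq r}$.

\subsection{Comparison along an orbit}

The group $W$ acts on $G/T$ by right multiplication.

\begin{lemma}\label{lem GT}
We have $H^*_c(G/T)^{\sgn}=H^{2\nu}_c(G/T)\cong\QQ$. For every $g\in G$, restriction to the closed subvariety $gB/T$ is an isomorphism on $H^{2\nu}_c$.
\end{lemma}

\begin{proof}
By Borel's theorem, $H^*(G/T)$ is the coinvariant algebra of $W$. Its sign part is its top degree $2\nu$, which is one-dimensional. The action of $W$ is holomorphic and $G/T$ has real dimension $4\nu$, so Poincar\'e duality gives the first claim. The map $G/T\to G/B$ is a bundle with fibre $\Aff^\nu$. It identifies the restriction in the second claim with evaluation of $H^0(G/B)$ at $gB$.
\end{proof}

Each $x\in R$ determines a $W$-invariant stratification of $G/T$ by the sets
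\[ \Omega_\beta(x)=\{gT\in G/T:g^{-1}x\in S^{\ab}_\beta\}. \]
The key point is that a single one of these carries all the anti-invariant cohomology.

\begin{prop}\label{prop orbit}
For all $x\in R$ and $\beta\in X_*(T)_\QQ$,
\[ H^k_c(\Omega_\beta(x))^{\sgn}\cong\begin{cases}\QQ&\text{if }x\in S_\beta\text{ and }k=2\nu,\\0&\text{otherwise.}\end{cases} \]
\end{prop}

\begin{proof}
We use induction on $\dim G$, treating all actions of type (P) or (A) at once. There is nothing to prove for the trivial group.

First suppose that $\beta\neq0$. Let $\Omega'\subset\Omega_\beta(x)$ be the set of $gT$ for which $\beta$ itself is $T$-optimal for $g^{-1}x$. By Theorem \ref{thm hess}(1) for $T$, it is open and closed in $\Omega_\beta(x)$. The stabiliser $W_\beta$ of $\beta$ is the Weyl group of $L_\beta$, and $\Omega_\beta(x)$ is induced from the $W_\beta$-space $\Omega'$. By Frobenius reciprocity, it suffices to compute the sign part of $H^*_c(\Omega')$ for $W_\beta$.

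The map $f:\Omega'\to G/P_\beta$ is $W_\beta$-invariant. Consider its fibre over $gP_\beta$. This is empty unless $g^{-1}x\in Y_\beta$, in which case we put $z=p_\beta(g^{-1}x)$. Write the points of $gP_\beta/T$ as $gulT$ with $u\in U_\beta$ and $lT\in L_\beta/T$. Since $p_\beta((gul)^{-1}x)=l^{-1}z$, Theorem \ref{thm hess}(2) for $T$ gives
\[ f^{-1}(gP_\beta)\cong U_\beta\times\{lT\in L_\beta/T:l^{-1}z\text{ is $T$-semistable for the twisted linearisation}\}. \]
The group $W_\beta$ acts only on the second factor, which is the set $\Omega_0(z)$ for the action of $\overline L_\beta$ on $Z_\beta$. As $\dim\overline L_\beta<\dim G$, the induction hypothesis applies to it. If $z$ is $L_\beta$-unstable, the sign part of $H^*_c$ of the fibre is therefore zero. If $z$ is $L_\beta$-semistable, it is one-dimensional and lies in degree
\[ 2\dim U_\beta+2\,\#\{\text{positive roots of }L_\beta\}=2\nu. \]
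By Theorem \ref{thm hess}(2) and (3), the second case occurs at exactly one point of $G/P_\beta$ if $x\in S_\beta$, and nowhere otherwise. Thus $(Rf_!\QQ)^{\sgn}$ is a rank one skyscraper sheaf in degree $2\nu$ if $x\in S_\beta$, and is zero otherwise. This proves the claim for $\beta\neq0$.

Now let $\beta=0$. If $x$ is semistable, then $\Omega_0(x)=G/T$ and Lemma \ref{lem GT} applies. Suppose that $x\in S_\gamma$ with $\gamma\neq0$, where we choose $\gamma$ in its $W$-orbit so that $B\subset P_\gamma$. The closed set $D=G/T-\Omega_0(x)$ is stratified by the sets $\Omega_\beta(x)$ with $\beta\ne0$. By the first part, $H^*_c(D)^{\sgn}$ is one-dimensional and lies in degree $2\nu$.

Choose $g$ with $g^{-1}x\in Y_\gamma$. The set $Y_\gamma$ is $B$-invariant and consists of $T$-unstable points, so $gB/T\subset D$. By Lemma \ref{lem GT}, the composition
\[ H^{2\nu}_c(G/T)\longrightarrow H^{2\nu}_c(D)\longrightarrow H^{2\nu}_c(gB/T) \]
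is injective. Hence $H^*_c(G/T)^{\sgn}\to H^*_c(D)^{\sgn}$ is an isomorphism. The long exact sequence for $D\subset G/T$ now gives $H^*_c(\Omega_0(x))^{\sgn}=0$.
\end{proof}

\subsection{The comparison theorem}

In the next statement, $R$ may be replaced by any $G$-invariant locally closed subscheme, with the induced stratifications. The proof uses only Proposition \ref{prop orbit}, which concerns a single orbit.

\begin{thm}\label{thm strata}
Let $\cF$ be a $G$-equivariant complex on $R$. For all $r\geq0$ and all $\beta$, there are isomorphisms
\[ H^k_G(R_{\leq r},\cF)\cong H^{k+2\nu}_T(R^{\ab}_{\leq r},\cF)^{\sgn},\qquad H^k_G(S_\beta,i^!\cF)\cong H^{k+2\nu}_T(S^{\ab}_\beta,i^!\cF)^{\sgn}, \]
natural in $\cF$. They identify the long exact sequence
\[ \cdots\to\bigoplus_{\|\beta\|=r}H^k_G(S_\beta,i^!\cF)\to H^k_G(R_{\leq r},\cF)\to H^k_G(R_{<r},\cF)\to\cdots \]
with the sign part of the corresponding sequence for $T$.
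\end{thm}

\begin{proof}
Let $E$ be an open subset of a representation of $G$ on which $G$ acts freely, with complement of large codimension. In any fixed range of degrees, equivariant cohomology is computed on
\[ R_T=(R\times E)/T\qquad\text{and}\qquad R_G=(R\times E)/G. \]
We use the same notation for invariant subsets of $R$ and for the corresponding subsets of these spaces. The projection $\pi:R_T\to R_G$ is a $W$-invariant fibre bundle. Its fibre over $[x,e]$ is identified with $G/T$ by $gT\mapsto[g^{-1}x,g^{-1}e]$, and meets $S^{\ab}_\beta$ in $\Omega_\beta(x)$.

For a $W$-equivariant sheaf $\cK$ on $R_T$, put
\[ \Psi(\cK)=(R\pi_!\cK)^{\sgn}[2\nu]. \]
This takes short exact sequences to exact triangles. By Lemma \ref{lem GT} and the connectedness of $G$, we have $\Psi(\pi^*\QQ_S)\cong\QQ_S$ for every locally closed $S\subset R_G$. The open inclusion $R_{\leq r}\subset R^{\ab}_{\leq r}$ therefore gives a map
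\begin{equation}\label{eq sheaf}
\QQ_{R_{\leq r}}\longrightarrow\Psi(\QQ_{R^{\ab}_{\leq r}}).
\end{equation}
We check on stalks that it is an isomorphism. Over a point of $R_{\leq r}$, the whole fibre of $\pi$ lies in $R^{\ab}_{\leq r}$, so the map is the identity. Over any other point, both stalks vanish by Proposition \ref{prop orbit}.

The maps \eqref{eq sheaf} are compatible as $r$ varies. Passing to successive quotients gives
\[ \bigoplus_{\|\beta\|=r}\QQ_{S_\beta}\cong\bigoplus_{\|\beta\|=r}\Psi(\QQ_{S^{\ab}_\beta}). \]
By Proposition \ref{prop orbit}, the summand indexed by $\beta$ on the right has non-zero stalks exactly on $S_\beta$. Hence the isomorphism respects the summands.

Finally, $\pi^!\cF\cong\pi^*\cF[4\nu]$, and this is $W$-equivariant because $W$ preserves the complex orientation of the fibres. The adjunction between $R\pi_!$ and $\pi^!$ gives
\[ \RHom(\cK,\pi^*\cF)^{\sgn}\cong\RHom(\Psi(\cK),\cF)[-2\nu]. \]
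Apply this to $\cK=\QQ_{R^{\ab}_{\leq r}}$ and $\cK=\QQ_{S^{\ab}_\beta}$. Since $\RHom(\QQ_S,\cF)=R\Gamma(S,i^!\cF)$, we obtain the isomorphisms and their compatibility with the long exact sequences.
\end{proof}

We call a stratification \emph{perfect} for $\cF$ if all its long exact sequences have zero connecting maps. Taking sign parts is exact, so we obtain the following.

\begin{cor}
If the stratification for $T$ is perfect for $\cF$, then so is the stratification for $G$. If $H^*_T(R,\cF)\to H^*_T(R^{\Tss},\cF)$ is surjective, then so is $H^*_G(R,\cF)\to H^*_G(R^{ss},\cF)$.
\end{cor}

\section{Abelianisation of quotients}\label{sec coarse}

When $T$ has strictly semistable points, the cohomology of $R\git T$ is not the equivariant cohomology of $R^{\Tss}$. Theorem \ref{B} therefore needs a different argument.

\subsection{A topological theorem}

Let $K$ be a compact connected Lie group with Lie algebra $\fk$. Let $T_c$ be a maximal torus, with Lie algebra $\ft_c$, normaliser $N$ and Weyl group $W$, and write $2\nu=\dim K/T_c$. Fix an invariant inner product on $\fk$. Let $M$ be a locally compact Hausdorff $K$-space and let $m:M\to\fk$ be any continuous equivariant map. We write $m_T:M\to\ft_c$ for its orthogonal projection.

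We use two standard facts. First, for a compact connected group, the quotient by the normaliser of a maximal torus is $\QQ$-acyclic. Second, the orbit space of a compact Lie group acting smoothly on a compact $\QQ$-acyclic manifold is $\QQ$-acyclic; this is the rational case of the Conner conjecture \cite{oliver}.

\begin{prop}\label{prop vanish}
If $m$ has no zeros, then $H^*_c(m_T^{-1}(0)/T_c)^{\sgn}=0$.
\end{prop}

\begin{proof}
Consider the closed sets
\[ D=\{(x,y)\in M\times\fk:\langle m(x),y\rangle\geq0\},\qquad C=D\cap(M\times\ft_c). \]
Let $D_0\subset D$ be the locus where equality holds. As $m$ has no zeros, $((x,y),s)\mapsto(x,y+s\,m(x))$ is an equivariant homeomorphism $D_0\times[0,\infty)\to D$. A closed half-line has no compactly supported cohomology, so $H^*_c(D/K)=0$.

The map $C/N\to D/K$ is proper and surjective. Let $(x,y)\in C$. The set of $k\in K$ with $\Ad_ky\in\ft_c$ is $NK_y$, where the stabiliser $K_y$ is connected and has maximal torus $T_c$. The fibre over the class of $(x,y)$ is therefore the double coset space
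\[ (N\cap K_y)\backslash K_y/(K_x\cap K_y). \]
This is $\QQ$-acyclic by the two facts above. By proper base change,
\[ H^*_c(C/T_c)^W=H^*_c(C/N)=H^*_c(D/K)=0. \]

On the other hand, $T_c$ acts trivially on $\ft_c$. The fibre of $C/T_c\to M/T_c$ over $[x]$ is thus a closed half-space of $\ft_c$ if $m_T(x)\neq0$, and is all of $\ft_c$ otherwise. The half-spaces contribute nothing to $H^*_c$, so
\[ H^*_c(C/T_c)\cong H^*_c(m_T^{-1}(0)/T_c)\otimes H^*_c(\ft_c) \]
as representations of $W$. The last factor is one-dimensional, and $W$ acts on it by the sign character. Taking invariants proves the proposition.
\end{proof}

\begin{rmk}
The half-space construction is the Fourier--Sato transform \cite{ks}. Its use here is modelled on the Fourier transform approach to Springer theory, where the sign character corresponds to the zero orbit. The acyclicity of such fibres was used by Baird \cite{baird} to study commuting tuples.
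\end{rmk}

Let $\Delta\in H^{2\nu}(BT_c)$ be the product of the first Chern classes of the positive roots.

\begin{thm}\label{thm top}
Suppose that $K$ acts on $m^{-1}(0)$ with finite stabilisers. Then the maps
\[ H^k_c(m^{-1}(0)/K)\xrightarrow{\ \Delta\cdot\text{pullback}\ }H^{k+2\nu}_c(m^{-1}(0)/T_c)^{\sgn}\xleftarrow{\ \text{restriction}\ }H^{k+2\nu}_c(m_T^{-1}(0)/T_c)^{\sgn} \]
are isomorphisms.
\end{thm}

\begin{proof}
The restriction is an isomorphism by Proposition \ref{prop vanish} applied to $M-m^{-1}(0)$.

As the stabilisers on $m^{-1}(0)$ are finite, $\Delta$ defines an anti-invariant rational class on $m^{-1}(0)/T_c$. The proper map $f:m^{-1}(0)/T_c\to m^{-1}(0)/K$ has fibres $K_x\backslash K/T_c$. Since $K_x$ is finite and $K$ is connected, these have the same rational cohomology as $K/T_c$. The sign part of that cohomology is spanned by $\Delta$. Hence $\Delta:\QQ[-2\nu]\to(Rf_*\QQ)^{\sgn}$ is an isomorphism.
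\end{proof}

\subsection{GIT quotients}

We return to an action of type (P) or (A).

\begin{thm}\label{thm coarse}
If every $G$-semistable point of $R$ is $G$-stable, there are isomorphisms of mixed Hodge structures
\[ H^k_c(R\git G)(-\nu)\cong H^{k+2\nu}_c(R\git T)^{\sgn}. \]
\end{thm}

\begin{proof}
Let $R^{us}=R-R^{ss}$. All points of $R^{ss}$ are $T$-stable, so $R^{ss}/T$ is open in $R\git T$, with complement $R^{us}\git T$.

Choose a maximal compact subgroup $K\subset G$ such that $T_c=K\cap T$ is a maximal torus. Let $m$ be the moment map given by the linearisation and an equivariant embedding in a projective or affine space. By the Kempf--Ness theorem (\cite{kirwan} in case (P); \cite{king,hoskins_affine} in case (A)), $m$ has no zeros on $R^{us}$, and $R^{us}\git T$ is homeomorphic to $(m_T^{-1}(0)\cap R^{us})/T_c$. Proposition \ref{prop vanish} gives $H^*_c(R^{us}\git T)^{\sgn}=0$. Hence extension by zero is an isomorphism
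\[ H^*_c(R^{ss}/T)^{\sgn}\cong H^*_c(R\git T)^{\sgn}. \]

Separated Deligne--Mumford stacks have the same rational compactly supported cohomology as their coarse spaces. In the sequence
\[ [R^{ss}/T]\longrightarrow[R^{ss}/B]\longrightarrow[R^{ss}/G], \]
the first map is an affine bundle of rank $\nu$ and the second is a $G/B$-bundle. Pullback along the second, followed by the Thom isomorphism for the first, is a morphism of mixed Hodge structures $H^k_c(R\git G)(-\nu)\to H^{k+2\nu}_c(R^{ss}/T)$. By Lemma \ref{lem GT}, applied to the fibres of the composite, it is an isomorphism onto the sign part.
\end{proof}

\begin{ex}\label{ex fano}
Let $Z\subset\PP^{n-1}$ be closed, and let $R$ be the variety of $r\times n$ matrices whose row space lies in the cone over $Z$. Let $\GL_r$ act on the left, with $\rho=\det$. Then $R\git\GL_r$ is the variety $F$ of $(r-1)$-planes in $Z$, and
\[ H^k(F)\cong H^{k+r(r-1)}\big(\{(z_1,\dots,z_r)\in Z^r:\operatorname{span}(z_1,\dots,z_r)\subset Z\}\big)^{\sgn}. \]
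Here $R$ is a cone, so $H^*_G(R)=H^*(B\GL_r)$ lies in even degrees. On the other hand, the surface of lines on a smooth cubic threefold has $b_1=10$. Thus Theorem \ref{thm coarse} accounts for classes which do not extend to $R$.
\end{ex}

\section{A degeneration of the abelian quotient}\label{sec deg}

In this section the action is of type (P), and we assume that $T$ acts freely on $R^{\Tss}$. We put $Y=R\git T$ and $\Fl=R^{ss}/B$. Let $\fg$, $\ft$ and $\fn$ be the Lie algebras of $G$, $T$ and the unipotent radical of $B$.

\subsection{Construction of the family}

Let $G$ act on $R\times\fg$, with the linearisation pulled back from $R$. By the relative Hilbert--Mumford criterion \cite{ghh}, a point $(x,a)$ is semistable if and only if $\mu(x,\lambda)\geq0$ for every 1-PS $\lambda$ such that $a$ lies in the Lie algebra $\fp_\lambda$ of $P_\lambda$.

\begin{lemma}\label{lem adjoint}
\
\begin{enumerate}
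\item The point $(x,0)$ is semistable if and only if $x\in R^{ss}$. In this case, $(x,a)$ is semistable for all $a$.
\item For regular $a\in\ft$, the point $(x,a)$ is semistable if and only if $x\in R^{\Tss}$.
\item $G$ acts freely on $(R\times\fg)^{ss}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is immediate from the criterion.

For (2), every 1-PS $\lambda$ of $T$ has $a\in\fp_\lambda$. Conversely, if $a\in\fp_\lambda$, then $a$ is tangent to a maximal torus of $P_\lambda$, which must be $T$. So $\lambda$ is conjugate under $P_\lambda$ to a 1-PS of $T$. Such a conjugation does not change $\mu(x,\lambda)$ (\cite{mumford}, Proposition 2.7).

For (3), suppose that a semisimple element $g$ fixes a semistable point $(x,a)$. The fixed space $\fg^g$ contains a Cartan subalgebra, so the regular semisimple elements of $\fg$ are dense in it. As semistability is open, we may assume that $a$ is regular semisimple. After conjugating, we may assume that $a\in\ft$. Then $g\in T$, and $x\in R^{\Tss}$ by (2), so $g=1$. The stabiliser of a closed orbit in the semistable locus is reductive, and is therefore trivial. Hence closed orbits have maximal dimension. It follows that every semistable orbit is closed in the semistable locus, and so is free.
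\end{proof}

The following family is obtained from the Grothendieck--Springer resolution \cite{cg}.

\begin{thm}\label{thm deg}
There is a flat projective morphism $\cY\to\Aff^1$ which is isomorphic to $Y\times\GG_m$ over $\GG_m$. Its fibre $Y_0$ over $0$ contains the vector bundle $(R^{ss}\times\fn)/B$ over $\Fl$ as an open subscheme. If $Y$ is smooth, then the morphism is smooth.
\end{thm}

\begin{proof}
Choose a non-zero regular element $a_0\in\ft$, and put $\fa=\CC a_0\oplus\fn$. This subspace is $B$-invariant, and the coefficient of $a_0$ is a $B$-invariant function on it. Define
\[ \cY=(R\times\fa)^{ss}/B\longrightarrow\Aff^1, \]
where semistability is taken in $R\times\fg$.

By Lemma \ref{lem adjoint}(3), $(R\times\fg)^{ss}$ is a principal $G$-bundle over $(R\times\fg)\git G$, which is projective over $\fg\git G=\ft/W$. The scheme $\cY$ is closed in the associated $G/B$-bundle. It is therefore projective over $\ft/W$, and hence over $\Aff^1$. It is flat over $\Aff^1$ because $R\times\fa$ is.

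For $s\neq0$, the affine space $sa_0+\fn$ is a single $B$-orbit, and the stabiliser of $sa_0$ is $T$. With Lemma \ref{lem adjoint}(2), this shows that $([x],s)\mapsto[x,sa_0]$ is an isomorphism from $Y\times\GG_m$ onto the part of $\cY$ over $\GG_m$. The claim about $Y_0=(R\times\fn)^{ss}/B$ follows from Lemma \ref{lem adjoint}(1).

Finally, if $(x,a)$ is semistable, then so is $(x,a')$ for some regular semisimple $a'$, and hence $x\in G\cdot R^{\Tss}$. If $Y$ is smooth, then $R$ is smooth at all such points, so the morphism is smooth.
\end{proof}

For example, let $\mathrm{PGL}_2$ act on $\PP(\mathrm{Mat}_{2\times2})$ by left multiplication. We recover the degeneration of $\PP^1\times\PP^1$ to the second Hirzebruch surface, in which $\Fl$ is the $(-2)$-curve.

\subsection{Integral abelianisation}

Let $A^*$ denote either $H^*(-,\ZZ)$ or $CH^*$. As $R^{ss}/T\to\Fl$ is an affine bundle, restriction gives a ring homomorphism $\kappa:A^*(Y)\to A^*(\Fl)$ when $Y$ is smooth. The roots define line bundles on $\cY$. We again write $\Delta$ for the product of the first Chern classes of the positive ones.

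\begin{thm}\label{thm integral}
If $Y$ is smooth, then $\kappa$ induces a ring isomorphism $A^*(Y)/\Ann(\Delta)\cong A^*(\Fl)$. Moreover, the integral Chow motive of $\Fl$ is a direct summand of that of $Y$.
\end{thm}

\begin{proof}
We first pass from $Y$ to $Y_0$, by the specialisation argument used in \cite{riess}. Let $\Gamma$ be the closure of the graph of the trivialisation over $\GG_m$. It is a relative correspondence between the smooth projective families $Y\times\Aff^1$ and $\cY$. Its compositions with its transpose differ from the diagonals by cycles supported over $0$. These restrict to zero on the special fibres, whose normal bundles are trivial. So $\Gamma$ restricts to an isomorphism between the Chow motives of $Y$ and $Y_0$. The induced map $\sigma:A^*(Y)\to A^*(Y_0)$ is given by extending a class to $\cY$ and restricting it to $Y_0$. It is therefore a ring isomorphism which preserves $\Delta$.

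Let $\iota:\Fl\hookrightarrow Y_0$ be the zero section. The open set $(R^{ss}\times\fa)/B\subset\cY$ is a vector bundle over $\Fl$, so every class on it is pulled back from $\Fl$. Restricting to its fibres over $0$ and $1$ shows that $\kappa=\iota^*\sigma$.

The open neighbourhood $(R^{ss}\times\fn)/B$ of $\Fl$ in $Y_0$ retracts onto $\Fl$. Let $\Gamma'\subset Y_0\times\Fl$ be the closure of the graph of this retraction. The pullback of $\Gamma'$ along $\iota\times\mathrm{id}$ can be computed in this neighbourhood, and equals the diagonal. So the motive of $\Fl$ is a summand of that of $Y_0$. Moreover, $\iota_*$ is injective and $\iota^*$ is surjective.

Finally, $\Fl$ is the transverse zero locus of the section $(x,a)\mapsto a$ of the vector bundle on $Y_0$ associated to the $B$-module $\fn$. This bundle is filtered by the line bundles of the positive roots. Hence $\iota_*\iota^*y=\Delta y$, and the injectivity of $\iota_*$ gives $\ker\iota^*=\Ann(\Delta)$.
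\end{proof}

Suppose in addition that $\Fl\to R\git G$ is an iterated projectivisation of vector bundles, as happens for products of general linear groups. Then the motive of $R\git G$ is also a summand of that of $Y$. In particular, $H^*(R\git G,\ZZ)$ is a summand of $H^*(Y,\ZZ)$, torsion included.

\section{Abelianisation for moduli of quiver representations}\label{sec quiver}

Let $(Q,\cR)$ be a quiver with relations and let $d$ be a dimension vector. Fix a stability parameter $\theta$ with $\theta(d)=0$, and positive integers $\alpha_v$ at the vertices. The group $G=\prod_v\GL_{d_v}$ acts on $R=\Rep_d(Q,\cR)$, and we use the norm $\|\lambda\|^2=\sum_v\alpha_v\|\lambda_v\|^2$. Here $T$ is the diagonal torus, $W=\prod_vS_{d_v}$ and $2\nu=\sum_vd_v(d_v-1)$.

Let $\gamma=(d_1,\dots,d_s)$ be a HN type for the slope $\theta/\alpha$. Let $\beta_\gamma$ be the rational 1-PS with weight $-\theta(d_j)/\alpha(d_j)$ on a block of dimension vector $d_j$. By \cite{hoskins}, Theorem 3.8, the HN stratum $R_\gamma$ equals $S_{\beta_\gamma}$.

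Let $Q_d$ be the quiver with one vertex for each basis vector and one arrow for each matrix entry. Then $\Rep_d(Q)$ is the space of representations of $Q_d$ of dimension $(1,\dots,1)$, and $T$ is its base change group. Subrepresentations for $Q_d$ are the subrepresentations for $Q$ which are spanned by basis vectors. We pull back $\theta$ and $\alpha$ to $Q_d$.

\begin{defn}
Let $R^{\ab}_\gamma\subset R$ be the locus where the HN filtration for $Q_d$ has successive quotients of dimension vectors $d_1,\dots,d_s$. Let $M^{\ab}_d(Q,\cR)=R\git T$. This is a closed subscheme of the toric moduli space of $Q_d$.
\end{defn}

Membership of $R^{\ab}_\gamma$ depends only on which matrix entries vanish. The theorem just cited, applied to $Q_d$, gives $R^{\ab}_\gamma=S^{\ab}_{\beta_\gamma}$.

\begin{cor}\label{cor quiver}
Let $M_d(Q,\cR)$ be the moduli space of $\theta$-semistable representations.
\begin{enumerate}
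\item For every HN type $\gamma$ and every equivariant complex $\cF$,
\[ H^k_G(R_\gamma,i^!\cF)\cong H^{k+2\nu}_T(R^{\ab}_\gamma,i^!\cF)^{\sgn}. \]
\item If every $\theta$-semistable representation of $(Q,\cR)$ of dimension $d$ is stable, then
\[ H^k_c(M_d(Q,\cR))(-\nu)\cong H^{k+2\nu}_c(M^{\ab}_d(Q,\cR))^{\sgn}. \]
\item Suppose that $\cR=\emptyset$ and that $\theta(e)\neq0$ for all $0<e<d$. If $f$ is the trace of a potential and $\varphi_f$ denotes vanishing cycles, then
\[ H^k(M_d(Q),\varphi_f\QQ)\cong H^{k+2\nu}(M^{\ab}_d(Q),\varphi_f\QQ)^{\sgn}. \]
\end{enumerate}
\end{cor}

\begin{proof}
Part (1) is Theorem \ref{thm strata}. For the other parts, replace $G$ and $T$ by their quotients by the scalars. Then (2) is Theorem \ref{thm coarse}.

In (3), semistable representations are stable for both $Q$ and $Q_d$, so both groups act freely on their semistable loci. Vanishing cycles commute with smooth pullback. The claim therefore follows from Theorem \ref{thm strata} with $r=0$ and $\cF=\varphi_f\QQ$.
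\end{proof}

Thus, for generic $\theta$, the vanishing cycle cohomology of any quiver with potential is a specified summand of the vanishing cycle cohomology of a function on a smooth toric variety.

\section{Abelianisation for moduli of sheaves}\label{sec sheaves}

Let $(X,\cO_X(1))$ be a polarised projective scheme and let $P$ be a Hilbert polynomial. Take $m\gg n\gg0$ and put $p=P(n)$. Simpson \cite{simpson} constructs the moduli space of semistable sheaves as
\[ M^{ss}(X,P)=R_n\git\SL_p. \]
Here $R_n$ is a closed subscheme of $\Quot(\cO_X(-n)^{\oplus p},P)$, linearised by Grothendieck's embedding in degree $m$. Its stable points correspond to stable sheaves. We have $W=S_p$ and $2\nu=p(p-1)$.

\subsection{The moduli space}

A point of the Quot scheme is a sheaf $\cE$ with sections $s_1,\dots,s_p$ generating $\cE(n)$. For $I\subset\{1,\dots,p\}$, let $\cE_I\subset\cE$ be the subsheaf generated by the $s_j$ with $j\in I$. For a diagonal 1-PS of $\SL_p$, the Hilbert--Mumford weight is a positive combination of the numbers $p\,P(\cE_I,m)-|I|\,P(m)$, where $I$ runs over the steps of the weight filtration (\cite{huybrechts}, \S4.4). Hence the point is $T$-semistable if and only if
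\begin{equation}\label{eq sheaves}
P(n)\,P(\cE_I,m)\geq|I|\,P(m)\qquad\text{for all }I\subset\{1,\dots,p\}.
\end{equation}
Let $M^{\ab}_n(X,P)=R_n\git T$. It is the projective quotient of the locus \eqref{eq sheaves} by rescaling of the sections, and $S_p$ acts on it by permuting the sections. Theorem \ref{thm coarse} gives the following.

\begin{cor}
Suppose that every semistable sheaf on $X$ with Hilbert polynomial $P$ is stable. Then, for $m\gg n\gg0$, there are isomorphisms of mixed Hodge structures
\[ H^k(M^{ss}(X,P))(-\nu)\cong H^{k+p(p-1)}(M^{\ab}_n(X,P))^{\sgn}. \]
\end{cor}

\subsection{The HN strata on the stack}

Let $\cU$ be an open substack of finite type of the stack of sheaves with Hilbert polynomial $P$. For $n\gg0$, we have $\cU=[U/\GL_p]$ for an open subscheme $U$ of the Quot scheme. We twist a power of the linearisation by a power of the determinant so that the scalars act trivially. With the standard norm, the strata for $\GL_p$ then agree with those for $\SL_p$.

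To a HN type $\tau=(P_1,\dots,P_s)$, Hoskins attaches the rational 1-PS $\beta_{n,m}(\tau)$ with weights
\[ \frac{P(m)}{P(n)}-\frac{P_j(m)}{P_j(n)}\qquad\text{of multiplicity }P_j(n). \]
By \cite{hoskins}, Theorem 5.19, for $m\gg n\gg0$ the points of $U$ of type $\tau$ lie in $S_{\beta_{n,m}(\tau)}$. Only finitely many types occur in $\cU$, and they have distinct indices for $m\gg n\gg0$. Hence the Hesselink strata of $U$ are exactly the preimages of the HN strata $\cU^\tau$.

Let $T$ now be the diagonal torus of $\GL_p$, and put $U^{\ab}_\tau=U\cap S^{\ab}_{\beta_{n,m}(\tau)}$. Whether a point lies in $U^{\ab}_\tau$ depends only on the finitely many numbers $P(\cE_I,m)$. Applying Theorem \ref{thm strata} to $U$, we obtain the following, with no hypothesis on strictly semistable sheaves.

\begin{cor}
For $m\gg n\gg0$, every HN type $\tau$ occurring in $\cU$ and every bounded complex $\cF$ on $\cU$, there are isomorphisms
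\[ H^k(\cU^\tau,i^!\cF)\cong H^{k+p(p-1)}_T(U^{\ab}_\tau,i^!\cF)^{\sgn}. \]
Order the strata by $\|\beta_{n,m}(\tau)\|$. Then the long exact sequences of the HN stratification of $\cU$ are the sign parts of those of the Hesselink stratification of $U$ for $T$.
\end{cor}

\end{document}
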